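\documentclass[onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,dsfont}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Integers}{\mathbb{Z}}
\newcommand{\E}[1]{\mathsf{E}\!\left[#1\right]}
\newcommand{\I}[1]{\mathds{1}\!\left\{#1\right\}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\SLB}{R_{\textnormal{SLB}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{When Is the Shannon Lower Bound\\ Asymptotically Tight?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For memoryless sources of finite differential entropy and norm-based distortion, Koch proved that the Shannon lower bound is asymptotically tight exactly when the integer part of the source has finite entropy. This paper gives a necessary and sufficient condition for stationary sources and for every Borel difference distortion measure for which the bound is finite. If the integer part has finite entropy, then the bound is asymptotically tight if, and only if, the maximum-entropy noise approaches, up to translation, the distributions that can be split off from the source as independent memoryless noise. For such sources the limiting gap is also determined when it is not zero. Finally, the distortion measures for which Koch's criterion remains valid are characterized: the maximum-entropy noise must shrink to a point and, at some noise level, its integer part must have a finite R\'enyi entropy of some order below one.
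\end{abstract}

\section{Introduction}
Consider a stationary source $\{X_k,\,k\in\Integers\}$ with values in $\Reals^d$, and let the cost of reproducing $x$ by $\hat x$ be $\rho(x-\hat x)$ for some function $\rho\colon\Reals^d\to[0,\infty]$. We write $X^n=(X_1,\ldots,X_n)$ and $X=X_1$. The trade-off between rate (in nats) and average cost is expressed by the \emph{rate-distortion function} \cite{shannon59,berger71}
\begin{equation}
R(D)=\inf_{n\ge1}R_n(D),\qquad
R_n(D)=\frac1n\inf\Bigl\{I(X^n;\hat X^n)\colon \frac1n\sum_{k=1}^n\mathsf{E}\bigl[\rho(X_k-\hat X_k)\bigr]\le D\Bigr\}.
\end{equation}
Since $R(D)$ seldom has a closed form, it is often replaced by the \emph{Shannon lower bound}
\begin{equation}
\label{eq:SLB}
\SLB(D)=\bar h-\inf_{s>0}\bigl\{\log Z(s)+sD\bigr\},\qquad Z(s)=\int_{\Reals^d}e^{-s\rho(w)}\dd w
\end{equation}
where $\bar h=\lim_n h(X^n)/n$ is the differential entropy rate. The bound is called \emph{asymptotically tight} if the gap
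\begin{equation}
\Delta(D)=R(D)-\SLB(D)
\end{equation}
tends to zero as $D\downarrow0$.

Sufficient conditions for asymptotic tightness go back to Linkov \cite{linkov65}. Linder and Zamir \cite{linderzamir94} relaxed them and also treated stationary sources. Their results require regularity of $\rho$ and a finite generalized moment of the source. For powers of norms, Koch \cite{koch16} found the exact condition. It involves the componentwise integer part $\fl{X}$.

\begin{theorem}[Koch \cite{koch16}]
\label{thm:koch}
Let $\rho(w)=\|w\|^r$ for a norm $\|\cdot\|$ and some $r>0$, and let the source be memoryless, with a probability density function (pdf) and finite $h(X)$. Then $\Delta(D)\to0$ as $D\downarrow0$ when $H(\fl{X})<\infty$, whereas $R(D)=\infty$ for all $D>0$ when $H(\fl{X})=\infty$.
\end{theorem}

Related work includes finite-blocklength refinements \cite{kostina17} and lower bounds for singular sources \cite{riegler21}; see also the survey \cite{gastpar24}. We are not aware of a necessary and sufficient condition for asymptotic tightness beyond Theorem~\ref{thm:koch}. Koch remarks that his analysis could be extended to other distortion measures, but it is not evident how far the statement itself extends. For the $\varepsilon$-insensitive loss $\rho(w)=\max\{|w|-\varepsilon,0\}$, for instance, Watanabe \cite{watanabe13} showed that Gaussian and Laplacian sources have a positive gap at every $D>0$, and he bounded the gap by $O(\varepsilon^2)$ in the limit $D\downarrow0$.

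In this paper we decide asymptotic tightness for arbitrary Borel $\rho$. The answer is modeled on the classical condition for \emph{equality} in the Shannon lower bound, namely that the source be the sum of the maximum-entropy noise and an independent random vector \cite{gerrish64}, \cite[Sec.~4.3]{berger71}. We show that asymptotic tightness is equivalent to a limiting form of this condition together with a condition on the tail of $X$, and that the latter can be dropped when $H(\fl{X})<\infty$. We then identify all $\rho$ for which Theorem~\ref{thm:koch} remains true, and we compute the limiting gap for every $\rho$ when $H(\fl{X})<\infty$.

Several ingredients are known. We start from the variational formula for the Lagrangian of the rate-distortion problem \cite{berger71,csiszar74}, whose connection with deconvolution is discussed in \cite{yang23}. Memory is handled by a Lagrangian form of an inequality of Wyner and Ziv \cite{wynerziv71}. The lower semicontinuity of relative entropy was brought to this problem by Linder and Zamir \cite{linderzamir94}, and the comparison with pdfs that are constant on unit cubes by Koch \cite{koch16}. Our treatment of translations uses shift compactness \cite[Ch.~III]{parthasarathy67} and is close in spirit to the compactification of Mukherjee and Varadhan \cite{mukherjee16}.

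\section{Problem Setup and Main Results}
\label{sec:main}
By a \emph{source} we mean a stationary process such that each $X^n$ has a pdf $f_n$ with $f_n\log f_n$ integrable, and such that $\bar h>-\infty$. We put $f=f_1$, and we identify a pdf with the measure it defines. By a \emph{distortion measure} we mean a Borel function $\rho\colon\Reals^d\to[0,\infty]$ with
\begin{equation}
\label{eq:rho}
\essinf\rho=0\qquad\text{and}\qquad Z(s_0)<\infty\ \text{ for some }s_0>0.
\end{equation}
The first requirement only fixes the origin of the distortion axis. (Values of $\rho$ on a null set are irrelevant, because $X-\hat X$ has a pdf whenever $I(X;\hat X)<\infty$.) Without the second, $\SLB\equiv-\infty$. The function $Z$ is nonincreasing, and $Z(s)\ge e^{-s\epsilon}\operatorname{vol}\{\rho\le\epsilon\}>0$ for each $\epsilon>0$. Hence $\SLB(D)$ is finite for all $D>0$, and
\begin{equation}
\label{eq:subexp}
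\log Z(s)=o(s),\qquad s\to\infty.
\end{equation}
For $s\ge s_0$, the \emph{maximum-entropy noise} $W_s$ is a random vector with pdf $g_s=e^{-s\rho}/Z(s)$.

We write $*$ for convolution, $\nu^n$ for the $n$-fold product of $\nu$, and $\log^+=\max\{\log,0\}$. The letter $Q$ always denotes a probability measure, and $\|\cdot\|$ is any fixed norm. A probability measure $\alpha$ on $\Reals^d$ is a \emph{noise component} of the source if for every $n$ there is a $Q_n$ with $f_n=Q_n*\alpha^n$. Point masses are always noise components. For a memoryless source it is enough to check $n=1$.

The results involve four conditions. The last two concern $\rho$ alone.
\begin{itemize}
\item[(C1)] Every sequence $s_k\to\infty$ has a subsequence along which, for suitable $c_k\in\Reals^d$, the distribution of $W_{s_k}-c_k$ converges weakly to a noise component of the source.
\item[(C2)] $\lim_{T\to\infty}\varlimsup_{s\to\infty}\tau(T,s)=0$, where
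\begin{equation}
\tau(T,s)=\inf_Q\E{\I{\|X\|>T}\log^+\frac{f(X)}{(Q*g_s)(X)}}.
\end{equation}
\item[(C3)] $\sum_{i\in\Integers^d}\Pr(\fl{W_s}=i)^\theta<\infty$ for some $s\ge s_0$ and some $\theta\in(0,1)$.
\item[(C4)] There are $c_s\in\Reals^d$ such that $W_s-c_s\to0$ in probability as $s\to\infty$.
\end{itemize}

\begin{theorem}[Main Result]
\label{thm:main}
For every source and every distortion measure, the following hold.
\begin{itemize}
\item[(i)] The Shannon lower bound is asymptotically tight if, and only if, (C1) and (C2) hold.
\item[(ii)] If $H(\fl{X})<\infty$, then it is asymptotically tight if, and only if, (C1) holds.
\item[(iii)] If $H(\fl{X})=\infty$ and (C3) holds, then $R(D)=\infty$ for all $D>0$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:proof}.
\end{IEEEproof}

Condition (C4) implies (C1) for every source, so Theorem~\ref{thm:koch} extends to all $\rho$ that satisfy (C3) and (C4). It extends no further.

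\begin{theorem}[Range of the Entropy Criterion]
\label{thm:range}
Fix a distortion measure.
\begin{itemize}
\item[(i)] The bound is asymptotically tight for all sources with $H(\fl{X})<\infty$ if, and only if, (C4) holds.
\item[(ii)] $R\equiv\infty$ for all sources with $H(\fl{X})=\infty$ if, and only if, (C3) holds.
\item[(iii)] The sources for which the bound is asymptotically tight are exactly those with $H(\fl{X})<\infty$ if, and only if, (C3) and (C4) hold.
\end{itemize}
Each statement remains true if only memoryless sources are considered.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:range}.
\end{IEEEproof}

Both conditions are usually easy to check. If $a_\delta=\essinf_{\|w\|>\delta}\rho(w)$ is positive for every $\delta>0$, then (C4) holds, since $\Pr(\|W_s\|>\delta)\le e^{-(s-s_0)a_\delta}Z(s_0)/Z(s)$, which vanishes by \eqref{eq:subexp}. If $\E{\|W_s\|^\beta}<\infty$ for some $s$ and some $\beta>0$, then (C3) holds. Indeed, with $b_i=\Pr(\fl{W_s}=i)$, H\"older's inequality gives
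\begin{equation}
\sum_i b_i^\theta\le\Bigl(\sum_i b_i(1+\|i\|)^\beta\Bigr)^{\theta}\Bigl(\sum_i(1+\|i\|)^{-\beta\theta/(1-\theta)}\Bigr)^{1-\theta}
\end{equation}
which is finite for $\theta$ close to one. If $\rho$ is a nondecreasing function of a norm, then $\|w\|^de^{-s_0\rho(w)}$ is bounded by a multiple of $Z(s_0)$, so $\E{\|W_{2s_0}\|^d}<\infty$. Thus Koch's criterion holds, also with memory, for every distortion measure that is a nondecreasing function of a norm and is positive away from the origin. This includes Theorem~\ref{thm:koch}.

One might hope that, under (C4), finiteness of $R(D)$ is always enough for asymptotic tightness. This is false. Section~\ref{sub:example} gives an example in which (C4) holds, $R(D)<\infty$ for all $D>0$, and $\Delta(D)\to\infty$. So (C2) cannot be replaced by $R(D)<\infty$, and by Theorem~\ref{thm:range} it cannot be replaced by $H(\fl{X})<\infty$.

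We finally describe the gap when it does not vanish. For a probability measure $\nu$ on $\Reals^d$, let
\begin{equation}
\label{eq:G}
G_n(\nu)=\inf_Q D(f_n\|Q*\nu^n),\qquad \bar G(\nu)=\sup_n\frac{G_n(\nu)}{n}
\end{equation}
where $D(\cdot\|\cdot)$ is relative entropy. In general the noise may split into pieces that drift apart, and the following notion keeps track of all of them. Let $\cM$ be the set of measures on $\Reals^d$ of mass at most one. It is compact and metrizable in the vague topology, whose test functions are continuous with compact support. Let $\cO(\nu)\subset\cM$ be the closure of the set of translates of $\nu$. A \emph{noise profile} is a limit $\cK$, in the Hausdorff metric on compact subsets of $\cM$, of a sequence $\cO(g_{s_k})$ with $s_k\to\infty$. Since $\cM$ is compact, every sequence $s_k\to\infty$ has a subsequence that defines a noise profile. Let $\cC_n(\cK)$ be the vaguely closed convex hull of the products $\mu_1\times\cdots\times\mu_n$ with $\mu_j\in\cK$, and let
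\begin{equation}
G_n(\cK)=\inf_{m\in\cC_n(\cK)}D(f_n\|m),\qquad \bar G(\cK)=\sup_n\frac{G_n(\cK)}{n}.
\end{equation}
Here $D(f_n\|m)=\int f_n\log(f_n/m_{\mathrm a})\in[0,\infty]$, where $m_{\mathrm a}$ is the density of the absolutely continuous part of $m$.

\begin{theorem}[Limiting Gap]
\label{thm:gap}
If $H(\fl{X})<\infty$, then for every distortion measure
\begin{equation}
\label{eq:gap}
\varliminf_{D\downarrow0}\Delta(D)=\min_{\cK}\bar G(\cK),\qquad \varlimsup_{D\downarrow0}\Delta(D)=\max_{\cK}\bar G(\cK)
\end{equation}
where $\cK$ ranges over the noise profiles. In particular, if for some $c_s$ the distribution of $W_s-c_s$ converges weakly to a probability measure $\alpha$, then $\Delta(D)\to\bar G(\alpha)$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:gap}.
\end{IEEEproof}

For memoryless sources, $\bar G(\alpha)=\inf_QD(f\|Q*\alpha)$ by Lemma~\ref{lem:lagr} below. For the $\varepsilon$-insensitive loss, $\alpha$ is uniform on $[-\varepsilon,\varepsilon]$. Its characteristic function has zeros, while those of Gaussian and Laplacian sources do not. The gaps studied in \cite{watanabe13} therefore converge to strictly positive limits. In contrast, the bound is asymptotically tight for a memoryless source that is uniform on an interval whose length is an integer multiple of $2\varepsilon$.

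\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
Section~\ref{sub:tools} reduces the problem to the behavior of $\bar G(g_s)$. Sections~\ref{sub:direct} and~\ref{sub:nec} prove the two directions of Parts~(i) and~(ii), and Section~\ref{sub:converse} proves Part~(iii).

\subsection{The Gap as a Relative Entropy}
\label{sub:tools}
Let $\eta_n=h(X^n)/n-\bar h$. It tends to zero, and it is identically zero for memoryless sources.

\begin{lemma}
\label{lem:lagr}
For every probability measure $\nu$ and every $n$,
\begin{equation}
\label{eq:sandwich}
\frac{G_n(\nu)}{n}\le\bar G(\nu)\le\frac{G_n(\nu)}{n}+\eta_n.
\end{equation}
Moreover,
\begin{equation}
\label{eq:transfer}
\varliminf_{D\downarrow0}\Delta(D)=\varliminf_{s\to\infty}\bar G(g_s),\qquad
\varlimsup_{D\downarrow0}\Delta(D)=\varlimsup_{s\to\infty}\bar G(g_s).
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:lagr}.
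\end{IEEEproof}

Let $\kappa(s)=\sup_c\Pr(W_s\in c+[0,1)^d)$.

\begin{lemma}
\label{lem:cube}
For every $s\ge s_0$ and every probability vector $(p_i)_{i\in\Integers^d}$, there is a $Q$ such that
\begin{equation}
\label{eq:cube}
(Q*g_s)(x)\ge2^{-d-1}\kappa(s)\,p_{\fl{x}},\qquad x\in\Reals^d.
\end{equation}
Consequently,
\begin{equation}
\label{eq:crude}
G_1(g_s)\le H(\fl{X})-h(X)+\log\bigl(2^{d+1}/\kappa(s)\bigr).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Pick $c$ with $\Pr(W_s\in c+[0,1)^d)\ge\kappa(s)/2$. Let $Q$ be the mixture, with weights $p_i$, of the uniform distributions on $i-c+(-1,1)^d$. If $\fl{x}=i$ and $w\in c+[0,1)^d$, then $x-w\in i-c+(-1,1)^d$, where the pdf of $Q$ is at least $2^{-d}p_i$. This gives \eqref{eq:cube}, and the choice $p_i=\Pr(\fl{X}=i)$ gives \eqref{eq:crude}.
\end{IEEEproof}

The next lemma is the main step. Relative entropy is only lower semicontinuous, but a bound in the opposite direction holds once the mixing distributions are allowed to change.

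\begin{lemma}
\label{lem:recover}
Let $s_k\to\infty$ with $\varliminf_k\kappa(s_k)>0$, and assume that (C2) holds or that $H(\fl{X})<\infty$. If $Q_k*g_{s_k}^n$ converges vaguely to a measure $m$, then
\begin{equation}
\varlimsup_{k\to\infty}G_n(g_{s_k})\le D(f_n\|m).
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:recover}.
\end{IEEEproof}

The assumption on $\kappa$ is met whenever translates of $g_{s_k}$ converge vaguely to a nonzero measure, since that measure charges some open unit cube.

\subsection{Asymptotic Tightness}
\label{sub:direct}
Assume (C1), and assume (C2) or $H(\fl{X})<\infty$. Given $s_k\to\infty$, pass to a subsequence along which translates $\nu_k$ of $g_{s_k}$ converge weakly to a noise component $\alpha$. Fix $n$ and write $f_n=Q*\alpha^n$. Then $Q*\nu_k^n\to f_n$ weakly, and $Q*\nu_k^n=Q_k*g_{s_k}^n$ for a translate $Q_k$ of $Q$. Lemma~\ref{lem:recover} with $m=f_n$ gives $G_n(g_{s_k})\to0$. By \eqref{eq:sandwich}, $\varlimsup_k\bar G(g_{s_k})\le\eta_n$ for every $n$, so $\bar G(g_{s_k})\to0$. Every sequence has such a subsequence. Hence $\bar G(g_s)\to0$, and \eqref{eq:transfer} yields $\Delta(D)\to0$.

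\subsection{Necessity of the Conditions}
\label{sub:nec}
Assume that $\Delta(D)\to0$. By Lemma~\ref{lem:lagr}, for each $n$ there are $Q_{n,s}$ such that $D(f_n\|Q_{n,s}*g_s^n)\to0$ as $s\to\infty$. By Pinsker's inequality, $Q_{n,s}*g_s^n\to f_n$ in total variation. With $q_s=Q_{1,s}*g_s$,
\begin{equation}
\tau(T,s)\le\int f\log^+\frac{f}{q_s}=D(f\|q_s)+\int f\log^+\frac{q_s}{f}\le D(f\|q_s)+\int|q_s-f|\to0
\end{equation}
which proves (C2).

To prove (C1), let $s_k\to\infty$. The convergent sequence $q_{s_k}$ is tight. For each $\epsilon\in(0,1/2]$ there is thus a ball $B_\epsilon$ whose $q_{s_k}$-probability exceeds $1-\epsilon$ for all $k$. Since $q_{s_k}$ is a mixture of translates of $g_{s_k}$, some translate of $B_\epsilon$ has $g_{s_k}$-probability above $1-\epsilon$. Choose a translate $\nu_k$ of $g_{s_k}$ with $\nu_k(B_{1/2})>1/2$. A translate of $B_\epsilon$ of $\nu_k$-probability above $1-\epsilon$ must meet $B_{1/2}$, so it lies in a bounded set that does not depend on $k$. Hence $(\nu_k)$ is tight, and along a subsequence it converges weakly to a probability measure $\alpha$.

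Fix $n$. For suitable translates $Q_k'$ of $Q_{n,s_k}$ we have $Q_k'*\nu_k^n\to f_n$. Since $(Q_k'*\nu_k^n)$ and $(\nu_k^n)$ are tight, so is $(Q_k')$. Any weak limit point $Q$ of $(Q'_k)$ satisfies $Q*\alpha^n=f_n$. So $\alpha$ is a noise component. This completes the proof of Parts~(i) and~(ii).

\subsection{Infinite Rate-Distortion Function}
\label{sub:converse}
Let $s$ and $\theta$ be as in (C3), and suppose that $R(D)<\infty$ for some $D$. We show that $H(\fl{X})<\infty$. Keeping one coordinate of a test channel, we obtain a pair $(X,\hat X)$ with $I(X;\hat X)<\infty$ whose error $U=X-\hat X$ satisfies $\E{\rho(U)}<\infty$. By convexity of relative entropy,
\begin{equation}
D(P_U\|g_s)\le\E{D\bigl(P_{U|\hat X}\big\|g_s\bigr)}=I(X;\hat X)-h(X)+s\E{\rho(U)}+\log Z(s)<\infty.
\end{equation}
Let $p$ and $b$ be the distributions of $\fl{U}$ and $\fl{W_s}$. By data processing, $D(p\|b)<\infty$. Whenever $p_i>0$,
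\begin{equation}
\label{eq:renyi}
(1-\theta)\log\frac1{p_i}=\theta\log\frac{p_i}{b_i}+\log\frac{b_i^\theta}{p_i}.
\end{equation}
Averaging over $p$ and applying Jensen's inequality to the last term gives
\begin{equation}
(1-\theta)H(\fl{U})\le\theta D(p\|b)+\log\sum_ib_i^\theta<\infty.
\end{equation}
We finish as in \cite{koch16}, where this step is credited to \cite{stotz16}. Given $\hat X$ and $\fl{U}$, each component of $\fl{X}$ can take at most two values. Therefore
\begin{equation}
H(\fl{X})\le I(X;\hat X)+H\bigl(\fl{X}\bigm|\hat X\bigr)\le I(X;\hat X)+H(\fl{U})+d\log2<\infty.
\end{equation}
This proves Part~(iii).

\section{Proof of Theorem~\ref{thm:range}}
\label{sec:range}
All three ``if'' statements follow from Theorem~\ref{thm:main}. We prove the ``only if'' statements using memoryless sources.

\subsection{Necessity of (C4)}
Suppose that the bound is asymptotically tight for the memoryless source that is uniform on $[0,\epsilon]^d$, for every $\epsilon>0$. Let $s_k\to\infty$. By (C1) for $\epsilon=1$, translates of $g_{s_k}$ converge along a subsequence to some $\alpha$. By (C1) for general $\epsilon$, other translates converge along a further subsequence to a convolution factor $\alpha_\epsilon$ of the uniform distribution on $[0,\epsilon]^d$.

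The distribution of the difference of two independent samples is unaffected by translations, so it is the same under $\alpha$ and $\alpha_\epsilon$. It is therefore supported on $[-\epsilon,\epsilon]^d$ for every $\epsilon$, and $\alpha$ is a point mass. Since $(s_k)$ was arbitrary, the Prokhorov distance from $g_s$ to the set of point masses tends to zero. This is (C4), and Part~(i) follows.

\subsection{Necessity of (C3)}
Suppose that (C3) fails. We first claim that, for every $s\ge s_0+1$ and $\epsilon\in(0,1)$, there is a bounded random vector $V$ with a bounded pdf $f_V$ such that $H_V=H(\fl{V})$ satisfies
\begin{equation}
\label{eq:block}
H_V\ge1/\epsilon,\qquad \E{\rho(V)}\le\epsilon H_V,\qquad D(f_V\|g_t)\le\epsilon H_V\ \text{ for all }t\in[s_0,s].
\end{equation}
Choose $\theta$ with $(1-\theta)/\theta=\epsilon/2$, and let $b$ be the distribution of $\fl{W_s}$. For a finite subset $J$ of the support of $b$, put $S=\sum_{i\in J}b_i^\theta$. As (C3) fails, $S\ge1$ can be made as large as we wish. Define
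\begin{equation}
f_V(v)=S^{-1}\,b_{\fl{v}}^{\theta-1}\,g_s(v)\,\I{\fl{v}\in J}.
\end{equation}
Then $\fl{V}$ has distribution $p_i=b_i^\theta/S$, $i\in J$, and $D(f_V\|g_s)=D(p\|b)$. Averaging \eqref{eq:renyi} gives $(1-\theta)H_V=\theta D(f_V\|g_s)+\log S$. Hence $H_V\ge\log S$ and $D(f_V\|g_s)\le\epsilon H_V/2$. For $t\in[s_0,s]$,
\begin{equation}
D(f_V\|g_t)+(s-t)\E{\rho(V)}=D(f_V\|g_s)+\log\frac{Z(t)}{Z(s)}\le\frac{\epsilon H_V}{2}+\log\frac{Z(s_0)}{Z(s)}.
\end{equation}
For large $S$ the right-hand side is at most $\epsilon H_V$, and \eqref{eq:block} follows.

Now take any sequence with $s_{k+1}\ge s_k+1$ for $k\ge0$. For $k\ge1$, let $V_k$ satisfy \eqref{eq:block} with $s=s_k$ and $\epsilon=2^{-k}$, and write $H_k=H_{V_k}$. Consider the memoryless source with pdf
\begin{equation}
f=\sum_{k\ge1}w_kf_{V_k},\qquad w_k=\frac{c}{kH_k}
\end{equation}
where $c>0$ makes the weights sum to one. By concavity of entropy, $H(\fl{X})\ge\sum_kw_kH_k=\infty$. By \eqref{eq:block} and convexity, $\E{\rho(X)}\le c$ and $D(f\|g_{s_0})\le c$. Thus $\log f=\log(f/g_{s_0})-s_0\rho-\log Z(s_0)$ is integrable with respect to $f$, and $h(X)$ is finite. The reconstruction $\hat X=0$ shows that $R(c)=0$. This proves Part~(ii).

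For Part~(iii) we may assume (C4), by Part~(i). We show that the bound is asymptotically tight for this source if $s_k$ grows fast enough. Let $\gamma_j(t)=\inf_QD(f_{V_j}\|Q*g_t)$. Theorem~\ref{thm:main}(ii) and Lemma~\ref{lem:lagr}, applied to the memoryless source with pdf $f_{V_j}$, give $\gamma_j(t)\to0$ as $t\to\infty$. Having chosen $V_1,\ldots,V_k$, we can therefore choose $s_{k+1}$ so that $\gamma_j(t)\le1/k$ for all $j\le k$ and $t\ge s_{k+1}$.

By joint convexity of relative entropy, $G_1(g_t)\le\sum_jw_j\gamma_j(t)$. Let $s_k\le t<s_{k+1}$ with $k\ge2$. The terms with $j<k$ contribute at most $1/(k-1)$. For $j>k$, \eqref{eq:block} gives $\gamma_j(t)\le D(f_{V_j}\|g_t)\le2^{-j}H_j$, so these terms contribute at most $c2^{-k}$. For $j=k$, we note that
\begin{equation}
-h(V_k)\le D(f_{V_k}\|g_{s_0})-\log Z(s_0)\le H_k-\log Z(s_0)
\end{equation}
and that $\kappa(t)\to1$ by (C4). So \eqref{eq:crude} gives $\gamma_k(t)\le2H_k+O(1)$, and $w_k\gamma_k(t)=O(1/k)$. Altogether $\bar G(g_t)=G_1(g_t)\to0$. By Lemma~\ref{lem:lagr}, the bound is asymptotically tight although $H(\fl{X})=\infty$. This proves Part~(iii).

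\subsection{A Finite Rate-Distortion Function with an Unbounded Gap}
\label{sub:example}
We now give the example announced in Section~\ref{sec:main}. Let $d=1$, and let $(p_m)_{m\ge2}$ be the probability vector proportional to $1/(m\log^{3/2}m)$. The set $A=\bigcup_{m\ge2}[m,m+p_m)$ has measure one. Let the source be memoryless and uniform on $A$, so $h(X)=0$. Let $\rho(w)=w^2$ for $|w|\le1$, $\rho(w)=1$ for $w\in A$, and $\rho(w)=\infty$ otherwise. Then \eqref{eq:rho} and (C4) hold. Quantizing $X$ finely when $X\le T$ and reproducing it by $0$ otherwise achieves any $D>0$ with finitely many levels, provided that $T$ is large. So $R(D)<\infty$ for all $D>0$.

For any $Q$ and any $x\in[m,m+1)$,
\begin{equation}
Z(s)\,(Q*g_s)(x)\le\min\bigl\{1,\;Q([m-1,m+2))+e^{-s}\bigr\}.
\end{equation}
At most $3e^s$ indices $m$ have $Q([m-1,m+2))>e^{-s}$, and $p_m$ is decreasing. Hence, for $s\ge1$,
\begin{equation}
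G_1(g_s)\ge\log Z(s)+(s-\log2)\sum_{m>3e^s+1}p_m.
\end{equation}
The sum is of order $1/\sqrt s$, and $Z(s)\ge2/(e\sqrt s)$. So $G_1(g_s)\to\infty$, and $\Delta(D)\to\infty$ by Lemma~\ref{lem:lagr}.

\section{Proof of Theorem~\ref{thm:gap}}
\label{sec:gap}
Let $s_k\to\infty$ with $\cO(g_{s_k})\to\cK$. We show that
\begin{equation}
\label{eq:Gconv}
\lim_{k\to\infty}G_n(g_{s_k})=G_n(\cK),\qquad n\ge1.
\end{equation}
We shall use that the product map $(\mu_1,\ldots,\mu_n)\mapsto\mu_1\times\cdots\times\mu_n$ is vaguely continuous on $\cM^n$.

\emph{Upper bound.} If $\cK=\{0\}$, then $G_n(\cK)=\infty$ and there is nothing to prove. Otherwise $\varliminf_k\kappa(s_k)>0$, because each element of $\cK$ is a vague limit of translates of $g_{s_k}$. Consider the measures that are the vague limit of some sequence $Q_k*g_{s_k}^n$. They form a closed convex set that contains all products of $n$ elements of $\cK$, and hence contains $\cC_n(\cK)$. Lemma~\ref{lem:recover} now gives $\varlimsup_kG_n(g_{s_k})\le G_n(\cK)$.

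\emph{Lower bound.} Choose $m_k=Q_k*g_{s_k}^n$ with $D(f_n\|m_k)\le G_n(g_{s_k})+1/k$. Pass to a subsequence that attains $\varliminf_kG_n(g_{s_k})$ and along which $m_k\to m$ vaguely. Each $m_k$ is a mixture of products of elements of $\cO(g_{s_k})$. So, for every continuous $\varphi$ with compact support,
\begin{equation}
\int\varphi\dd m\le\varlimsup_{k\to\infty}\,\max_{\mu_j\in\cO(g_{s_k})}\int\varphi\dd(\mu_1\times\cdots\times\mu_n)\le\max_{\mu_j\in\cK}\int\varphi\dd(\mu_1\times\cdots\times\mu_n)
\end{equation}
where the last step holds because limit points of maximizers lie in $\cK^n$. By the Hahn--Banach separation theorem, $m\in\cC_n(\cK)$.

Place the missing mass of $m$ at the point at infinity of the one-point compactification of $\Reals^{nd}$. Then $m_k\to m$ weakly, and $D(f_n\|m)$ is unchanged. Relative entropy is lower semicontinuous under weak convergence of probability measures on a complete separable metric space \cite{posner75}. Hence $\varliminf_kD(f_n\|m_k)\ge D(f_n\|m)\ge G_n(\cK)$, which proves \eqref{eq:Gconv}.

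By \eqref{eq:Gconv} and \eqref{eq:sandwich}, for every $n$,
\begin{equation}
\frac{G_n(\cK)}{n}\le\varliminf_{k\to\infty}\bar G(g_{s_k})\le\varlimsup_{k\to\infty}\bar G(g_{s_k})\le\bar G(\cK)+\eta_n.
\end{equation}
Thus $\bar G(g_{s_k})\to\bar G(\cK)$. The limit points of $\bar G(g_s)$ in $[0,\infty]$ are therefore exactly the values $\bar G(\cK)$, and \eqref{eq:gap} follows from \eqref{eq:transfer}.

Suppose finally that translates of $g_s$ converge weakly to $\alpha$. Weak convergence is uniform over the translates of any bounded Lipschitz test function, so $\cO(\alpha)$ is the only noise profile. It consists of the translates of $\alpha$ and the zero measure. Convolution with $\alpha^n$ is vaguely continuous on measures of mass at most one, so $\cC_n(\cO(\alpha))$ consists of the measures $a\,Q*\alpha^n$ with $0\le a\le1$. The choice $a=1$ is best. Hence $\bar G(\cO(\alpha))=\bar G(\alpha)$, which completes the proof.

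\section{Conclusions}
For stationary sources and difference distortion measures, asymptotic tightness of the Shannon lower bound is equivalent to two conditions. One asks that the limiting noise can be split off from the source. The other involves only the tail of a single source symbol. When the first holds, the second amounts to $H(\fl{X})<\infty$ for every distortion measure that satisfies (C3). Koch's criterion is valid exactly under (C3) and (C4).

Our description is less explicit in one case, namely when (C3) fails and $H(\fl{X})=\infty$. There Theorem~\ref{thm:main} still decides tightness, but (C2) contains an optimization over $Q$, and we have not evaluated the limiting gap. We have also not studied the speed of convergence.

\appendices

\section{Proof of Lemma~\ref{lem:lagr}}
\label{app:lagr}

\subsection{Proof of \eqref{eq:sandwich}}
We first show that $G_n=G_n(\nu)$ is superadditive. Let $\mu=Q*\nu^{n+l}$ satisfy $D(f_{n+l}\|\mu)<\infty$. Let $(Y,N)$ have density $(y,w)\mapsto\frac{\mathrm{d}f_{n+l}}{\mathrm{d}\mu}(y+w)$ with respect to $Q\times\nu^{n+l}$. Then $Y+N$ has pdf $f_{n+l}$. Split $Y=(Y',Y'')$ and $N=(N',N'')$ into the first $n$ and the last $l$ symbols. We obtain
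\begin{align}
D(f_{n+l}\|\mu)&=D(P_{YN}\|Q\times\nu^{n+l})\nonumber\\
&\ge D(P_{YN}\|P_Y\times\nu^{n+l})\nonumber\\
&\ge D(P_{YN'}\|P_Y\times\nu^n)+D(P_{YN''}\|P_Y\times\nu^l)\nonumber\\
&\ge D(f_n\|P_{Y'}*\nu^n)+D(f_l\|P_{Y''}*\nu^l).
\end{align}
The first inequality drops $D(P_Y\|Q)$, the second drops $I(N';N''|Y)$, and the third uses data processing and stationarity. So $G_{n+l}\ge G_n+G_l$.

On the other hand, restricting $Q$ to product measures gives
\begin{equation}
G_{n+l}\le G_n+G_l+h(X^n)+h(X^l)-h(X^{n+l})
\end{equation}
so $G_n+h(X^n)$ is subadditive. In particular, the $G_n$ are all finite or all infinite. Applying Fekete's lemma to both sequences yields
\begin{equation}
\label{eq:fekete}
\bar G(\nu)=\lim_{n\to\infty}\frac{G_n}{n}=\inf_n\Bigl\{\frac{G_n}{n}+\eta_n\Bigr\}
\end{equation}
and \eqref{eq:sandwich} follows.

\subsection{Proof of \eqref{eq:transfer}}
Let $s\ge s_0$ and $\rho_n(w^n)=\sum_k\rho(w_k)$. We have $I(X^n;\hat X^n)=\min_Q\mathsf{E}[D(P_{\hat X^n|X^n}\|Q)]$. For fixed $Q$, the Gibbs variational formula performs the minimization over test channels and gives (cf.\ \cite{csiszar74})
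\begin{align}
\inf_{P_{\hat X^n|X^n}}\Bigl\{I(X^n;\hat X^n)+s\,\mathsf{E}\bigl[\rho_n(X^n-\hat X^n)\bigr]\Bigr\}
&=\inf_Q\E{-\log\int e^{-s\rho_n(X^n-y)}\,Q(\mathrm{d}y)}\nonumber\\
&=h(X^n)-n\log Z(s)+G_n(g_s).
\end{align}
The left-hand side equals $n\inf_{D>0}\{R_n(D)+sD\}$. For a function $F$ on $(0,\infty)$, write $F^*(s)=\inf_{D>0}\{F(D)+sD\}$. Dividing by $n$, minimizing over $n$, and using \eqref{eq:fekete}, we find
\begin{equation}
\label{eq:Rstar}
R^*(s)=\bar h-\log Z(s)+\bar G(g_s).
\end{equation}

If $R(D_1)=\infty$ for some $D_1>0$, then $\Delta=\infty$ on $(0,D_1]$ and $R^*(s)\ge sD_1$. By \eqref{eq:subexp}, $\bar G(g_s)\to\infty$, so \eqref{eq:transfer} holds.

Otherwise $R$ and $\SLB$ are finite, convex, and nonincreasing on $(0,\infty)$. (The sequence $nR_n(D)$ is subadditive, so $R$ is the limit of the convex functions $R_n$.) The function $\ell(t)=\bar h-\log Z(t)$ is concave and nondecreasing, and $\SLB(D)=\sup_t\{\ell(t)-tD\}$. This gives $\SLB^*\ge\ell$. For $s>s_0$, let $D_s\ge0$ be a supergradient of $\ell$ at $s$. Then $\SLB(D)\le\ell(s)-sD_s$ for all $D>D_s$, and letting $D\downarrow D_s$ gives $\SLB^*(s)\le\ell(s)$. So \eqref{eq:Rstar} reads
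\begin{equation}
R^*(s)-\SLB^*(s)=\bar G(g_s),\qquad s>s_0.
\end{equation}
It remains to show that any two finite, convex, nonincreasing functions $F_1,F_2$ on $(0,\infty)$ satisfy
\begin{equation}
\label{eq:legendre}
\varlimsup_{D\downarrow0}\{F_1(D)-F_2(D)\}=\varlimsup_{s\to\infty}\{F_1^*(s)-F_2^*(s)\}.
\end{equation}
Applying this to $(R,\SLB)$ and to $(\SLB,R)$ then yields \eqref{eq:transfer}.

Suppose that $F_1\le F_2+c$ on $(0,D_0]$. For large $s$, the function $F_2(D)+sD$ is nondecreasing on $[D_0,\infty)$. The infimum defining $F_2^*(s)$ may then be restricted to $(0,D_0]$, and $F_1^*(s)\le F_2^*(s)+c$.

Conversely, suppose that $F_1^*\le F_2^*+c$ on $[S,\infty)$. Given $D>0$, let $-s\le0$ be a subgradient of $F_1$ at $D$, and put $s'=\max\{s,S\}$. Since $F_1^*$ is nondecreasing,
\begin{equation}
F_1(D)=F_1^*(s)-sD\le F_2^*(s')+c-sD\le F_2(D)+c+SD.
\end{equation}
Letting $D\downarrow0$ completes the proof of \eqref{eq:legendre}.

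\section{Proof of Lemma~\ref{lem:recover}}
\label{app:recover}
Write $\nu_k=g_{s_k}$ and $\kappa_0=\inf_k\kappa(s_k)>0$. Under either assumption of the lemma,
\begin{equation}
\label{eq:tailk}
\lim_{T\to\infty}\varlimsup_{k\to\infty}\tau(T,s_k)=0.
\end{equation}
This is immediate from (C2). If instead $H(\fl{X})<\infty$, then Lemma~\ref{lem:cube} with $p_i=\Pr(\fl{X}=i)$ gives
\begin{equation}
\tau(T,s_k)\le\E{\I{\|X\|>T}\Bigl(\log^+f(X)+\log\frac1{p_{\fl{X}}}+\log\frac{2^{d+1}}{\kappa_0}\Bigr)}
\end{equation}
and \eqref{eq:tailk} follows by dominated convergence.

\subsection{Large Likelihood Ratios}
For $M>0$, define the nonincreasing function
\begin{equation}
u_n(M)=\varlimsup_{k\to\infty}\,\inf_Q\int f_n\log^+\frac{f_n}{M\,(Q*\nu_k^n)}.
\end{equation}
We claim that $u_n(M)\to0$ as $M\to\infty$.

Consider first $n=1$, and fix $T$. Apply Lemma~\ref{lem:cube} with $p$ uniform on the finitely many unit cubes that meet $\{\|x\|\le T\}$. This gives $Q_k'$ and a constant $a_T>0$, independent of $k$, with $Q_k'*\nu_k\ge a_T$ on that ball. Let $Q_k''$ attain $\tau(T,s_k)$ to within $1/k$. The choice $Q=(Q_k'+Q_k'')/2$ shows that, for $M\ge2$,
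\begin{equation}
u_1(M)\le\int f\log^+\frac{2f}{Ma_T}+\varlimsup_{k\to\infty}\tau(T,s_k).
\end{equation}
The integral vanishes as $M\to\infty$, because $f\log f$ is integrable. Letting $T\to\infty$ and using \eqref{eq:tailk} proves the claim for $n=1$.

For general $n$, we restrict $Q$ to product measures and use $\log^+(ab)\le\log^+a+\log^+b$ to obtain
\begin{equation}
u_n(M^{n+1})\le\E{\log^+\frac{f_n(X^n)}{M\prod_{j=1}^nf(X_j)}}+n\,u_1(M).
\end{equation}
The expectation vanishes as $M\to\infty$, since $\log f_n(X^n)$ and $\log f(X_j)$ are integrable. This proves the claim.

\subsection{Smoothing and Truncation}
Fix $M>1$ and $t\in(0,1)$. For $x\ge0$, let $\lambda(x)$ be $-\log x$ clipped to the interval $[-\log M,\log M]$. The function $\lambda$ is bounded, continuous, and nonincreasing. For all $a>0$ and $q,r\ge0$,
\begin{equation}
\label{eq:pointwise}
\log\frac{a}{(1-t)q+tr}\le\lambda\Bigl(\frac qa\Bigr)+\log\frac1{1-t}+\log^+\frac{a}{tMr}.
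\end{equation}
Indeed, if $q\ge a/M$, drop $tr$ from the denominator and use $-\log(q/a)\le\lambda(q/a)$. If $q<a/M$, drop $(1-t)q$ and use $\lambda(q/a)=\log M$.

Let $\psi$ be a continuous pdf on $\Reals^{nd}$ with compact support, and let $\psi_\delta(x)=\delta^{-nd}\psi(x/\delta)$. By vague convergence, $q_k=\psi_\delta*Q_k*\nu_k^n$ converges pointwise to $\psi_\delta*m$. For every pdf $r$ of the form $Q*\nu_k^n$, the mixture $(1-t)q_k+tr$ is again of this form. We apply \eqref{eq:pointwise} with $a=f_n$ and $q=q_k$, integrate against $f_n$, and minimize over $r$. Bounded convergence then gives
\begin{equation}
\label{eq:smooth}
\varlimsup_{k\to\infty}G_n(\nu_k)\le\int f_n\,\lambda\Bigl(\frac{\psi_\delta*m}{f_n}\Bigr)+\log\frac1{1-t}+u_n(tM).
\end{equation}
We have $\psi_\delta*m\ge\psi_\delta*m_{\mathrm a}$, and $\psi_\delta*m_{\mathrm a}\to m_{\mathrm a}$ in $L^1$, hence almost everywhere along a sequence $\delta\downarrow0$. By monotonicity of $\lambda$ and bounded convergence, we may replace $\psi_\delta*m$ by $m_{\mathrm a}$ in \eqref{eq:smooth}. Since $\lambda(x)\le-\log x+x/M$ and $\int m_{\mathrm a}\le1$, it follows that
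\begin{equation}
\varlimsup_{k\to\infty}G_n(\nu_k)\le D(f_n\|m)+\frac1M+\log\frac1{1-t}+u_n(tM).
\end{equation}
Letting first $M\to\infty$ and then $t\downarrow0$ proves Lemma~\ref{lem:recover}.

\end{document}
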